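\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Potential equivalence and the power map]
{A short proof of the Kulkarni--Patankar--Rajan theorem on locally
potentially equivalent Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulkarni, Patankar and Rajan proved that two $\ell$-adic Galois
representations of dimension two with the same determinant, one of them with
monodromy group $GL_2$, are potentially equivalent if they are so locally at
a set of places of positive upper density.

We deduce this from the algebraic Chebotarev density theorem by one dimension
count, based on the fact that a matrix with distinct eigenvalues has finitely
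many $m$-th roots. The argument is the same in every dimension and does not
need the hypothesis on determinants. We include the application to Frobenius
fields of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field with absolute Galois group $G_K$. For a finite
place $v$ of $K$, write $Nv$ for its norm and $\sigma_v\in G_K$ for a
Frobenius element at $v$. The \emph{upper density} of a set $T$ of finite
places is
\[
\limsup_{x\to\infty}\frac{\#\{v\in T \mid Nv\le x\}}{\#\{v \mid Nv\le x\}}.
\]

Suppose for the moment that $K$ is a number field. An elliptic curve $E/K$
gives a representation $\rho_{E,\ell}:G_K\to GL_2(\Q_\ell)$, unramified at
each place $v\nmid\ell$ of good reduction. There $\rho_{E,\ell}(\sigma_v)$
has characteristic polynomial $t^2-a_v(E)t+Nv\in\Z[t]$, whose splitting field
$F(E,v)$ is called the \emph{Frobenius field}. Kulkarni, Patankar and Rajan
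showed that a positive proportion of these fields determines a curve without
complex multiplication, up to isogeny over $\bar K$.

\begin{theorem}[{\cite[Theorem 1.1]{KPR}}]\label{fields}
Let $E_1,E_2$ be elliptic curves over a number field $K$, where $E_1$ has no
complex multiplication over $\bar K$. The following are equivalent:
\begin{enumerate}
\item $F(E_1,v)=F(E_2,v)$ on a set of places of good reduction of positive
upper density;
\item $E_1$ and $E_2$ become isogenous over a finite extension of $K$.
\end{enumerate}
\end{theorem}

They derive this from their main theorem, which concerns Galois
representations. The purpose of this note is to simplify the proof of that
theorem.

\subsection{Potential equivalence}
Let $K$ again be any global field. Fix a prime $\ell\ne\operatorname{char}K$
and a finite extension $F$ of $\Q_\ell$. We identify varieties with their
points over an algebraic closure $\bar F$. The \emph{monodromy group} of a
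representation is the Zariski closure of its image. Two representations of a
Galois group are \emph{potentially equivalent} if their restrictions to some
open subgroup are isomorphic. We write $\rho_v$ for the restriction of $\rho$
to a decomposition group at $v$.

\begin{theorem}\label{main}
Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be continuous semisimple representations,
each ramified at finitely many places, and let the monodromy group of
$\rho_1$ be $GL_n$. If $\rho_{1,v}$ and $\rho_{2,v}$ are potentially
equivalent for all $v$ in a set $T$ of positive upper density, then
$\rho_1|_{G_L}\simeq\rho_2|_{G_L}$ for some finite extension $L/K$.
\end{theorem}

The main theorem of \cite{KPR} (Theorem 1.5 there) is the case $n=2$,
$\det\rho_1=\det\rho_2$. Note that a closed subgroup of $GL_2$ isomorphic to
$GL_2$ is the whole group, by dimension.

The problem goes back to Patankar and Rajan \cite{PR1}. They found a
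component of the monodromy group of $\rho_1\times\rho_2$ on which the $m$-th
powers of the two coordinates have equal traces, and asserted that the $m$-th
power map carries it onto a component. This can fail (Remark
\ref{dihedral}), and, as reported in \cite{KPR}, Serre pointed out that their
proof was incorrect.

The proof in \cite{KPR} abandons the power map and separates two cases,
according to the roots of unity that relate the Frobenius eigenvalues. One
case uses a theorem on powers of traces, proved with maximal compact
subgroups over $\mathbb C$. The other uses simply connected covers to lift
$F$-rational points, and then local class field theory. Later, Patankar and
Rajan \cite{PR2} classified the pairs over a number field that are locally
potentially equivalent on a set of positive upper density, when one monodromy
group is connected. From this they deduced potential equivalence when that
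representation is absolutely irreducible. So for number fields the statement
of Theorem \ref{main} is known for every $n$. The power map on the identity
component is used by Das and Rajan \cite{DR}. Khare and Larsen \cite{KL}
prove a related theorem for abelian varieties, for sets of density close to
one.

We return to the plan of \cite{PR1}, to which the uniform exponent, the use
of the density theorem and the idea of taking $m$-th powers are all due. What
we add is the observation that the faulty step is repaired by \emph{a single
finite fibre} of the power map, and that the matrix
$\operatorname{diag}(1,2,\dots,n)$ supplies one. Both cases of \cite{KPR},
with their auxiliary results, are thereby replaced by Lemma \ref{power}
below. No classification and no structure theory of reductive groups is
needed.

\section{Proof of Theorem \ref{main}}

\subsection{The density theorem}
Like \cite{PR1,KPR,PR2}, we start from Rajan's algebraic form of the
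Chebotarev density theorem, which builds on work of Serre \cite{S2}. We need
only its qualitative part.

\begin{theorem}[{\cite[Theorem 3]{R}}]\label{cheb}
Let $M$ be a linear algebraic group over $F$, and let $X\subset M$ be a
closed subvariety, defined over $F$ and stable under conjugation. Let
$\rho:G_K\to M(F)$ be a continuous homomorphism ramified at finitely many
places. If $\rho(\sigma_v)\in X$ for a set of unramified places of positive
upper density, then $X$ contains a connected component of the monodromy
group of $\rho$.
\end{theorem}

\subsection{A lemma on the power map}
The connected components of an algebraic group $G$ are the cosets of its
identity component $G^0$. They are irreducible and all have the same
dimension \cite[\S7.3]{H}. We also recall the fibre dimension theorem
\cite[\S4.1]{H}: if $f:V\to W$ is a morphism of varieties with $V$
irreducible, then every non-empty fibre of $f$ has dimension at least
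$\dim V-\dim\overline{f(V)}$.

\begin{lemma}\label{power}
Let $C$ be a connected component of a closed subgroup $G$ of
$GL_n\times GL_n$, and let $m$ be a positive multiple of $[G:G^0]$. Suppose
that $C$ contains a point $a=(a_1,a_2)$ such that each of $a_1^m$ and $a_2^m$
has $n$ distinct eigenvalues. Then $\{g^m\mid g\in C\}$ is a Zariski dense
subset of $G^0$.
\end{lemma}

\begin{proof}
By the choice of $m$, the morphism $f(g)=g^m$ maps $C$ into $G^0$. An $m$-th
root of $a_i^m$ commutes with $a_i^m$, so it is diagonal in an eigenbasis of
$a_i^m$. There are therefore only $m^n$ such roots, and the fibre of $f$
through $a$ is finite. Hence $\dim\overline{f(C)}\ge\dim C=\dim G^0$. As
$G^0$ is irreducible, $\overline{f(C)}=G^0$.
\end{proof}

\subsection{A lemma on roots of unity}
The next lemma is essentially \cite[Lemma 2.1]{PR1}. We include the standard
argument, which also appears in \cite{KPR}.

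\begin{lemma}\label{exponent}
There is an integer $e\ge1$, depending only on $F$ and $n$, with the
following property. If $A,B\in GL_n(F)$ and $A^k$ is conjugate to $B^k$ for
some $k\ge1$, then $A^m$ and $B^m$ have the same characteristic polynomial
for every multiple $m$ of $e$.
\end{lemma}

\begin{proof}
The $\ell$-adic field $F$ has finitely many extensions of degree at most $n$
in $\bar F$. Their compositum $F'$ is again an $\ell$-adic field, so its
group of roots of unity has finite order $e$. The eigenvalues $\alpha_j$ of
$A$ and $\beta_j$ of $B$ lie in $F'$, and can be numbered so that
$\alpha_j^k=\beta_j^k$. Then $\alpha_j/\beta_j$ is a root of unity in $F'$,
so $\alpha_j^e=\beta_j^e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $G\subset GL_n\times GL_n$ be the monodromy group of
$\rho=\rho_1\times\rho_2$, and put $m=e\,[G:G^0]$. For $r\ge1$ let
\[
X_r=\{(g_1,g_2)\in GL_n\times GL_n\mid
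\det(t-g_1^r)=\det(t-g_2^r)\text{ in }\bar F[t]\}.
\]
This is closed, defined over $F$ and stable under conjugation.

Discard from $T$ the finitely many ramified places. For $v\in T$, the two
representations are isomorphic on an open subgroup of the decomposition
group, and that subgroup contains a positive power of $\sigma_v$. So
$\rho(\sigma_v)\in X_m$ by Lemma \ref{exponent}. By Theorem \ref{cheb}, some
connected component $C$ of $G$ lies in $X_m$.

A homomorphism of algebraic groups has closed image, and maps the identity
component onto the identity component of the image \cite[\S7.4]{H}. Since
$\rho_1(G_K)$ is dense in the connected group $GL_n$, the first projection
maps $G^0$, and hence its coset $C$, onto $GL_n$. Choose
\[
(a_1,a_2)\in C\quad\text{with}\quad a_1=\operatorname{diag}(1,2,\dots,n).
\]
Because $C\subset X_m$, both $a_1^m$ and $a_2^m$ have the eigenvalues
$1,2^m,\dots,n^m$, which are distinct in characteristic zero. By Lemma
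\ref{power}, the $m$-th powers of the elements of $C$ are dense in $G^0$.
These powers lie in the closed set $X_1$, and so $G^0\subset X_1$.

The subgroup $\rho^{-1}(G^0)$ of $G_K$ is closed, normal and of finite index,
so it equals $G_L$ for a finite Galois extension $L/K$. The restrictions of
$\rho_1$ and $\rho_2$ to this normal subgroup are semisimple, and they have
the same trace because $G^0\subset X_1$. In characteristic zero a semisimple
representation is determined by its trace. Hence
$\rho_1|_{G_L}\simeq\rho_2|_{G_L}$. \qed

\begin{remark}\label{dihedral}
The inclusion $C\subset X_m$ given by the density theorem does not by itself
imply $G^0\subset X_1$. For the familiar dihedral example, take
$G=\{1\}\times O_2$ in $GL_2\times GL_2$. Its non-identity component $C$
consists of involutions, so $C\subset X_2$, whereas $G^0\not\subset X_1$.
Here squaring collapses $C$ to a point. The finite fibre in Lemma \ref{power}
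rules out such a collapse.
\end{remark}

\begin{remark}
The proof works whenever the monodromy group $G_1$ of $\rho_1$ is connected
and contains an element $x$ with $n$ distinct eigenvalues, as $SL_n$ and
$GSp_n$ do. Such an $x$ lies in a torus of $G_1$ \cite[\S22.2]{H}, and one
takes for $a_1$ an $m$-th root of $x$ in that torus.
\end{remark}

\section{Proof of Theorem \ref{fields}}

We follow the deduction in \cite{KPR}, except that there is no need to
distinguish ordinary from supersingular places.

\subsection{The theorems of Serre and Faltings}
Fix a prime $\ell$ and put $\rho_i=\rho_{E_i,\ell}$. Since $E_1$ has no
complex multiplication, the monodromy group of $\rho_1$ is $GL_2$, by Serre
\cite[Chapter IV]{S1}. By Faltings \cite{F}, the $\rho_i$ are semisimple, and
$E_1$ and $E_2$ are isogenous over a finite extension $L$ of $K$ if and only
if $\rho_1|_{G_L}\simeq\rho_2|_{G_L}$.

\subsection{Proof of Theorem \ref{fields}}
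We consider only places $v\nmid\ell$ where both curves have good reduction.
Suppose that the curves are isogenous over $L$, which we may take to be
Galois over $K$. The places that split completely in $L$ have positive
density. At these places $\sigma_v\in G_L$, so $a_v(E_1)=a_v(E_2)$. This
gives (1).

Conversely, assume (1). The places of prime norm have density one, so we may
restrict to places with $F(E_1,v)=F(E_2,v)$ and $Nv=p$ prime. Hasse's bound
then gives $a_v(E_i)^2<4p$. Thus the common Frobenius field is imaginary
quadratic, and $\rho_i(\sigma_v)$ has distinct eigenvalues $\pi_i,\bar\pi_i$
in its ring of integers, with
\[
\pi_1\bar\pi_1=\pi_2\bar\pi_2=p.
\]
Each of these four numbers has norm $p$, and so generates a prime ideal.
After exchanging $\pi_2$ and $\bar\pi_2$ if necessary, unique factorization
of ideals shows that $\pi_1/\pi_2$ is a unit. The units of an imaginary
quadratic field have order dividing $12$. So the semisimple matrices
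$\rho_1(\sigma_v)^{12}$ and $\rho_2(\sigma_v)^{12}$ have the same eigenvalues
and are conjugate. Hence $\rho_{1,v}$ and $\rho_{2,v}$ become isomorphic over
the unramified extension of $K_v$ of degree $12$. Theorem \ref{main} and
Faltings' theorem now give (2). \qed

\begin{thebibliography}{99}

\bibitem{DR} P. Das and C. S. Rajan, Finiteness theorems for potentially
equivalent Galois representations: extension of Faltings' finiteness
criteria, arXiv:2012.15598.

\bibitem{F} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten
\"uber Zahlk\"orpern, Invent. Math. 73 (1983), 349--366.

\bibitem{H} J. E. Humphreys, Linear Algebraic Groups, Graduate Texts in
Mathematics 21, Springer, 1975.

\bibitem{KL} C. B. Khare and M. Larsen, Abelian varieties with isogenous
reductions, arXiv:2009.01435.

\bibitem{KPR} M. Kulkarni, V. M. Patankar and C. S. Rajan, Locally
potentially equivalent two dimensional Galois representations and Frobenius
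fields of elliptic curves, arXiv:1403.5635.

\bibitem{PR1} V. M. Patankar and C. S. Rajan, Locally potentially equivalent
Galois representations, J. Ramanujan Math. Soc. 27 (2012), 77--90;
arXiv:1010.5393.

\bibitem{PR2} V. M. Patankar and C. S. Rajan, On the structure of locally
potentially equivalent Galois representations, arXiv:1901.03820.

\bibitem{R} C. S. Rajan, On strong multiplicity one for $\ell$-adic
representations, Int. Math. Res. Notices (1998), no. 3, 161--172.

\bibitem{S1} J.-P. Serre, Abelian $\ell$-adic Representations and Elliptic
Curves, Research Notes in Mathematics 7, A K Peters, 1998.

\bibitem{S2} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e
de Chebotarev, Publ. Math. IH\'ES 54 (1981), 323--401.

\end{thebibliography}
\end{document}
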